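# The Ramsey hierarchy does not collapse without $\Sigma^0_1$-induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over $\mathsf{RCA}_0$, Ramsey's theorem for triples implies Ramsey's theorem for $n$-tuples for each $n$. We prove that over $\mathsf{RCA}_0^*$ the hierarchy is strict at every level: $\mathsf{WKL}_0^*+\mathsf{RT}^n_2$ does not prove $\mathsf{RT}^{n+1}_2$. The first-order consequences are also strictly increasing, and remain so after adding any fixed level of first-order induction. This answers a question of Kołodziejczyk, Kowalik and Yokoyama. The main tool is a finite Ramsey theorem in which any two of the permitted homogeneous sets cross at most $2n+1$ times, however large they are. We also show that $\mathsf{WKL}_0^*+\mathsf{RT}^2_2+\mathrm I\Sigma_1$ does not prove $\mathrm B\Sigma_2$.

## 1. Introduction

The principle $\mathsf{RT}^n_2$ says that every colouring $[\mathbb N]^n\to2$ has an unbounded homogeneous set. Over $\mathsf{RCA}_0$, the exponent stops mattering at $3$. By work of Jockusch [7], each $\mathsf{RT}^n_2$ with $n\ge3$ is equivalent to $\mathsf{ACA}_0$; see [17, §III.7]. The model-theoretic counterpart is due to Kirby and Paris [10]: a semiregular cut with the partition property for triples has it for every exponent.

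Both results use $\Sigma^0_1$-induction. The theory $\mathsf{RCA}_0^*$ of Simpson and Smith [18] replaces this scheme by $\Delta^0_0$-induction and totality of exponentiation. Adding weak König's lemma gives $\mathsf{WKL}_0^*$.

### Previous results

Yokoyama [19] proved that $\mathsf{RCA}_0^*+\mathsf{RT}^n_2$ is $\Pi_2$-conservative over $\mathrm I\Delta_0+\exp$. Write $\mathrm R^n$ for its set of first-order consequences. Kołodziejczyk, Kowalik and Yokoyama [11] showed that all the theories $\mathrm R^n$ have the same $\Pi_3$ part, and they axiomatized $\mathrm R^n$ for $n\ge3$. They asked [11, Question 1]:

> Does $\mathsf{RCA}_0^*+\mathsf{RT}^3_2$ imply $\mathsf{RT}^4_2$? More generally, does $\mathsf{RCA}_0^*+\mathsf{RT}^n_2$ imply $\mathsf{RT}^{n+1}_2$ for some/all $n\ge3$?

They also proved that $\mathrm R^3$ contains the implication $\mathrm I\Sigma_1\to\mathrm B\Sigma_2$, leaving the case of $\mathrm R^2$ open.

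Subsequent separations concern principles for pairs. Fiori-Carones, Kołodziejczyk and Kowalik [3] separated $\mathsf{RT}^2_2$ and several of its consequences by transferring separations known over $\mathsf{WKL}_0$. Kołodziejczyk and Sun [12] obtained further separations from closure properties of cuts. Over $\mathsf{RCA}_0$, Hwang recently identified the first-order part of $\mathsf{RT}^2_2$ as $\mathrm B\Sigma_2$ (as reported in [14]).

That $\mathsf{RT}^2_2$ does not imply $\mathsf{RT}^3_2$ is Seetapun's theorem [16]. To my knowledge, no two of the principles $\mathsf{RT}^n_2$ with $n\ge3$ had been separated. The transfer method cannot do this, since over $\mathsf{WKL}_0$ there is no separation to transfer.

### New results

For a proper cut $I$ of a model $M$, let $\operatorname{Cod}(M/I)$ consist of the intersections with $I$ of $M$-finite sets.

**Theorem 1.** *Let $n\ge2$. Every countable nonstandard model $M$ of $\mathsf{PA}$ has a proper cut $I$ such that*
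$$(I,\operatorname{Cod}(M/I))\models\mathsf{WKL}_0^*+\mathsf{RT}^n_2+\neg\mathsf{RT}^{n+1}_2.$$

In particular, $\mathsf{RCA}_0^*+\{\mathsf{RT}^n_2:n\ge2\}$ is not finitely axiomatizable.

Let $\Delta_\ell\text{-}\mathsf{RT}^n_2$ be the first-order sentence saying that every $\Delta_\ell$-definable $2$-colouring of $n$-tuples has an unbounded $\Delta_\ell$-definable homogeneous set.

**Theorem 2.** *Let $n\ge2$ and $\ell\ge1$.*

1. *$\mathrm B\Sigma_\ell+\exp+\Delta_\ell\text{-}\mathsf{RT}^n_2$ does not prove $\Delta_\ell\text{-}\mathsf{RT}^{n+1}_2$.*
2. *$\mathrm R^n+\mathrm B\Sigma_\ell$ does not imply $\mathrm R^{n+1}$.*
3. *Some $\Pi_4$ sentence belongs to $\mathrm R^{n+1}\setminus\mathrm R^n$.*

The complexity in (3) is optimal, by the $\Pi_3$ result quoted above. A separate argument settles the remaining case of the implication $\mathrm I\Sigma_1\to\mathrm B\Sigma_2$.

**Theorem 3.** *$\mathsf{WKL}_0^*+\mathsf{RT}^2_2+\mathrm I\Sigma_1$ does not prove $\mathrm B\Sigma_2$.*

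Theorem 1 rests on a result in finite combinatorics. For finite $A,B\subseteq\mathbb N$, define the *crossing number* $\operatorname{cr}(A,B)$ to be the largest number of pairwise disjoint intervals each meeting both $A$ and $B$. One-point intervals are allowed, so $|A\cap B|\le\operatorname{cr}(A,B)$.

Write $[V]^{\le n}$ for the nonempty subsets of $V$ of size at most $n$. A set $H$ is *homogeneous* for a colouring of $[V]^{\le n}$ if the colouring is constant on $[H]^j$ for each $1\le j\le n$.

**Theorem 4.** *For all $n,m,k\ge1$ there are a finite $V\subseteq\mathbb N$ and a family $\mathcal F\subseteq[V]^m$ such that:*

1. *every colouring $[V]^{\le n}\to k$ has a homogeneous set in $\mathcal F$;*
2. *$\operatorname{cr}(e,e')\le2n+1$ for all distinct $e,e'\in\mathcal F$.*

The essential point is that the crossing bound does not depend on $m$. For colourings of points, there are related results on $ABABA$-free hypergraphs [1], where common vertices do not count towards alternation.

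The proof of Theorem 1 has three steps. First, Theorem 4 shows that no bounded number of applications of Ramsey's theorem for $n$-tuples yields even a weak form of it for $(2n+1)$-tuples. Second, we show that a bounded reduction of exponent $n+1$ to exponent $n$ would yield this weak form for every exponent. Third, the absence of such a reduction produces the cut.

## 2. Quoted facts

Schemes without the superscript $0$, such as $\mathrm I\Sigma_1$ and $\mathrm B\Sigma_2$, allow number parameters but no set parameters. The standard cut is $\omega$. For general background on models of arithmetic see [5, 9]. We use the following facts.

**(F1)** If $M\models\mathsf{PA}$ and $I$ is a proper cut closed under exponentiation, then $(I,\operatorname{Cod}(M/I))\models\mathsf{WKL}_0^*$ [18, Theorem 4.8].

**(F2)** Over $\mathsf{RCA}_0^*$, the principle $\mathsf{RT}^q_2$ implies its version for colourings of $[X]^q$, where $X$ is any unbounded set [3, Lemma 3.2].

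**(F3)** If $I$ is a proper $\Sigma^0_1$-definable cut of $(M,\mathcal X)\models\mathsf{RCA}_0^*$, then $(M,\mathcal X)\models\mathsf{RT}^q_2$ if and only if $(I,\operatorname{Cod}(M/I))\models\mathsf{RT}^q_2$. This is proved in [11, §2] from the coding lemma of Chong and Mourad [2].

**(F4)** For $q\ge3$ and $\ell\ge1$, the theory $\mathrm R^q$ contains the sentence
$$\psi_{q,\ell}:\qquad(\mathrm I\Sigma_{\ell-1}\wedge\neg\mathrm I\Sigma_\ell)\to\Delta_\ell\text{-}\mathsf{RT}^q_2.$$
Over $\mathrm B\Sigma_1+\exp$, the sentence $\psi_{q,1}$ is equivalent to a $\Pi_4$ sentence [11, §3].

**(F5)** If $K\models\mathrm B\Sigma_\ell+\exp$ with $\ell\ge1$, then $K$ together with its $\Delta_\ell$-definable sets satisfies $\mathsf{RCA}_0^*$; see [4, §1].

Sections 3 and 4 take place in the standard natural numbers. Their existence proofs need not be formalized in a weak theory.

## 3. Ramsey families with bounded crossing

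We identify a strictly increasing sequence with its range when speaking of crossings. The crossing number depends only on the relative order of the two sets, and does not increase on passing to subsets. We write $A<B$ if every element of $A$ is below every element of $B$.

**Lemma 5.** *For all $n,m\ge0$ and $D\ge1$ there is a nonempty finite indexed family $(e_\lambda)_{\lambda\in\Lambda}$ of strictly increasing sequences of length $m$ such that:*

*(a) $\operatorname{cr}(e_\lambda,e_\mu)\le2n+1$ whenever $\lambda\ne\mu$;*

*(b) for every $\lambda$ and every $S\subseteq\{1,\dots,m\}$ with $|S|\le n$, at least $D$ indices $\mu$ satisfy $e_\mu{\restriction}S=e_\lambda{\restriction}S$.*

For $n=1$, the construction below is a form of the recursion behind the superlinear Davenport–Schinzel sequences of Hart and Sharir [6]. To raise $n$, we arrange the copies made in that recursion according to the family for $n-1$.

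*Proof.* Induct on $n$, for all $m$ and $D$ simultaneously. For $n=0$, take $D$ sequences in disjoint intervals. For $m=0$, take $D$ empty sequences. Now let $n,m\ge1$.

A *configuration* consists of a finite indexed family of increasing sequences of length at most $m$, together with a *queue* $(Q_1,\dots,Q_p)$. The $Q_i$ are nonempty sets, called *batches*, which partition the indices of the sequences of length less than $m$. Sequences in the same batch have the same length.

Start with one empty sequence, in one batch. While the queue is nonempty, perform a step consisting of the following three operations.

- **Copy.** Let $P$ be the set of numbers occurring in the current family $(e_\lambda)_{\lambda\in\Lambda}$. Apply the induction hypothesis with parameters $n-1,|P|,D$, and regard the resulting sequences as increasing maps $\varphi_\kappa:P\to\mathbb N$, for $\kappa\in J$. Replace the current family by
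$$e_{(\lambda,\kappa)}=\varphi_\kappa\circ e_\lambda\qquad((\lambda,\kappa)\in\Lambda\times J).$$
Replace each batch $Q_i$ by $Q_i\times J$.
- **Extend.** Choose a number $z$ larger than all numbers now in use. Append $z$ to every sequence in the first batch.
- **Split.** If those sequences now have length $m$, delete the first batch. Otherwise replace it by its singletons, placed in any order at the front of the queue.

*Termination.* Let $b_j$ count the batches whose sequences have length $j$. Copying does not change these counts. A step therefore decreases some $b_j$ by one, and changes no other count except possibly $b_{j+1}$. Thus $(b_0,\dots,b_{m-1})$ decreases lexicographically. The process stops, and then every sequence has length $m$.

*Proof of (b).* We maintain the following invariant. For each sequence $e_\lambda$ and each nonempty set $S$ of at most $n$ of its positions, at least $D$ sequences of the family are defined on $S$ and agree there with $e_\lambda$.

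Copying preserves the invariant within each copy. For the extension, we need only consider a sequence $e_{(\lambda,\kappa)}$ in the first batch and a set $S$ containing its new position $j$. By the induction hypothesis, at least $D$ maps $\varphi_{\kappa'}$ agree with $\varphi_\kappa$ on the at most $n-1$ points $e_\lambda(i)$, for $i\in S\setminus\{j\}$. The corresponding sequences $e_{(\lambda,\kappa')}$ all belong to the first batch. They all receive $z$ in position $j$, so they agree on $S$.

This proves (b) for nonempty $S$, and the case $S=\varnothing$ follows.

*Proof of (a).* A final index is determined by the list of copies $(\kappa_1,\dots,\kappa_T)$ chosen in the $T$ steps. Take two distinct final indices, and let $t$ be the last step at which their lists differ.

Just after the copying in step $t$, the ancestors of the two sequences lie in the ranges of maps $\varphi_\kappa$ with different indices. Their crossing number is therefore at most $2n-1$. Every later copying applies the same increasing map to both ancestors and preserves their relative positions in the queue. Consequently, the final sequences have the form $A\cup A'$ and $B\cup B'$, where
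$$A\cup B<A'\cup B',\qquad\operatorname{cr}(A,B)\le2n-1,$$
and $A',B'$ consist of the points appended in steps $t,\dots,T$. Call these points *new*.

If the two ancestors are in different batches, the earlier one stays earlier until it is complete. The other receives no point during that time. If they are in the same batch, the next point either receives is common to both, after which they are complete or in different batches. If one is already complete, it receives no new points.

In all cases, after possibly exchanging the two sequences, the new points occur in this order: at most one common point, then points belonging only to $A'$, then points belonging only to $B'$.

Now consider disjoint intervals each meeting both final sequences. At most $2n-1$ of them contain no new point. Suppose that three of them, $L_1<L_2<L_3$, contain new points. Then $L_2$ and $L_3$ contain neither an old point nor the common new point. So a point belonging only to $B'$ in $L_2$ precedes a point belonging only to $A'$ in $L_3$, which is impossible. There are therefore at most $2n+1$ intervals. ∎

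We pass from high multiplicity to the Ramsey property by a first-moment argument in the style of Nešetřil and Rödl [13].

**Proof of Theorem 4.** By the finite Ramsey theorem, choose $R\ge m$ such that every $k$-colouring of $[\{1,\dots,R\}]^{\le n}$ has a homogeneous $m$-element set. Apply Lemma 5 with length $R$ and $D=k4^R$. Let $V$ be the union of the resulting sets $e_\lambda$, and let
$$E=\bigcup_{\lambda\in\Lambda}[e_\lambda]^{\le n}.$$
Each element of $E$ is contained in at least $D$ of the $e_\lambda$. Hence
$$|E|\le\frac{2^R|\Lambda|}{D}=\frac{|\Lambda|}{k2^R}.$$

Independently for each $\lambda$, choose a uniformly random $m$-element set $e'_\lambda\subseteq e_\lambda$. For a fixed colouring $E\to k$, each $e'_\lambda$ is homogeneous with probability at least $2^{-R}$. The probability that some colouring of $E$ makes none of them homogeneous is at most
$$k^{|E|}(1-2^{-R})^{|\Lambda|}\le\exp\left(\frac{|\Lambda|}{2^R}\left(\frac{\ln k}{k}-1\right)\right)<1.$$
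Thus some choice of $\mathcal F=\{e'_\lambda:\lambda\in\Lambda\}$ satisfies (1). Property (2) is inherited from Lemma 5(a). ∎

## 4. A colouring game

Fix $n\ge2$. All sets of numbers in this section are finite.

### 4.1. Goals and ranks

A *gap* of $Y$ is an interval $[y,y')$, where $y<y'$ are consecutive elements of $Y$. Write $H\preceq Y$ if every gap of $Y$ contains a gap of $H$. Equivalently,
$$|H\cap[y,y']|\ge2\quad\text{for all }y<y'\text{ in }Y.$$
This relation is transitive, and $Y\subseteq H$ implies $H\preceq Y$.

A *goal* is a nonempty class $\mathcal G$ of finite sets such that $H\in\mathcal G$ and $H\preceq Y$ imply $Y\in\mathcal G$. Every goal is closed under subsets and contains all sets of size at most one.

Consider the following game. In one round, starting from a set $Y$, Painter chooses a colouring $[Y]^{\le n}\to2$, and the opponent replaces $Y$ by any homogeneous subset. When we specify Painter's colouring only on sets of certain sizes, all other sets get colour $0$.

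Let $\operatorname{rk}_{\mathcal G}(Y)$ be the least number of rounds in which Painter can force the current set into $\mathcal G$. Thus:

- $\operatorname{rk}_{\mathcal G}(Y)=0$ if and only if $Y\in\mathcal G$;
- $\operatorname{rk}_{\mathcal G}(Y)\le s+1$ if and only if, for some colouring of $[Y]^{\le n}$, every homogeneous subset has rank at most $s$.

Rank does not increase when $Y$ shrinks or $\mathcal G$ grows. Also $\operatorname{rk}_{\mathcal G}(Y)\le|Y|$, since a nonconstant colouring of points forces a proper subset.

**Lemma 6.** *If $\mathcal G$ is a goal and $H\preceq Y$, then $\operatorname{rk}_{\mathcal G}(Y)\le\operatorname{rk}_{\mathcal G}(H)+1$.*

*Proof.* We may assume $Y=\{y_0<\dots<y_p\}$ with $p\ge1$. For $i<p$, let $\varphi(y_i)$ be the least element of $H\cap[y_i,y_{i+1})$. Let $\varphi(y_p)$ be the next element of $H$ after $\varphi(y_{p-1})$. These exist because $H\preceq Y$, and $\varphi:Y\to H$ is strictly increasing.

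By copying a strategy for $\varphi[Y]\subseteq H$, Painter forces in at most $\operatorname{rk}_{\mathcal G}(H)$ rounds a set $Z\subseteq Y$ with $\varphi[Z]\in\mathcal G$. Painter then colours the points of $Z$ alternately. If $z<z''$ belong to the resulting homogeneous set $Z'$, there is $z'\in Z$ strictly between them, and
$$z\le\varphi(z)<\varphi(z')<z''.$$
Hence $\varphi[Z]\preceq Z'$, so $Z'\in\mathcal G$. ∎

We associate two goals with a colouring $c:[X]^q\to2$. The first is
$$\operatorname{Hom}(c)=\{Y:H\preceq Y\text{ for some }c\text{-homogeneous }H\subseteq X\}.$$
Note that $H$ need not meet $Y$.

For the second, let $\operatorname{Box}_i(c)$ consist of the sets $Y$ with the following property: for any $q$ gaps $G_1<\dots<G_q$ of $Y$, there are $x_j\in G_j\cap X$ with $c(x_1,\dots,x_q)=i$. Put
$$\operatorname{Box}(c)=\operatorname{Box}_0(c)\cup\operatorname{Box}_1(c).$$
It follows directly from the definition of $\preceq$ that all these classes are goals.

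### 4.2. A lower bound for exponent $2n+1$

**Lemma 7.** *For every $s$ there are $X$ and $c:[X]^{2n+1}\to2$ with $\operatorname{rk}_{\operatorname{Box}(c)}(X)>s$.*

*Proof.* Put $r=2n+1$ and induct on $s$. For $s=0$, take $|X|=r+2$ and make $c$ nonconstant on $[X\setminus\{\max X\}]^r$. Each gap of $X$ contains exactly one element of $X$, so $X\notin\operatorname{Box}(c)$.

Suppose $(X,c)$ works for $s$. Take $V$ and $\mathcal F$ from Theorem 4, with $m=|X|$ and $k=2$. Say that $e\in\mathcal F$ *separates* $x_1<\dots<x_r$ if these points lie in $r$ distinct gaps of $e$. In that case $e$ meets each of the $r+1=2n+2$ intervals
$$[0,x_1],\ (x_1,x_2],\ \dots,\ (x_{r-1},x_r],\ (x_r,\infty).$$
By the crossing bound, each $r$-tuple is separated by at most one member of $\mathcal F$.

For $e\in\mathcal F$, let $\pi_e$ send every point in the $j$-th gap of $e$ to the $j$-th element of $X$. Define $c':[V]^r\to2$ by
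$$c'(x_1,\dots,x_r)=c(\pi_e(x_1),\dots,\pi_e(x_r))$$
if $e$ separates the tuple. If no member of $\mathcal F$ does, use colour $0$.

Suppose $Y\subseteq e$ and $Y\in\operatorname{Box}_i(c')$. Let $Y^*$ be the image of $Y$ under the order isomorphism $e\to X$. Given $r$ gaps of $Y^*$, choose points in the corresponding gaps of $Y$ on which $c'$ has value $i$. These points are separated by $e$. Their images under $\pi_e$ lie in the given gaps of $Y^*$ and have $c$-colour $i$. Thus $Y^*\in\operatorname{Box}_i(c)$.

A strategy on $e$ therefore gives a strategy on $X$, and so
$$\operatorname{rk}_{\operatorname{Box}(c')}(e)\ge\operatorname{rk}_{\operatorname{Box}(c)}(X)>s$$
for every $e\in\mathcal F$. Every colouring of $[V]^{\le n}$ has a homogeneous member of $\mathcal F$. Hence $\operatorname{rk}_{\operatorname{Box}(c')}(V)>s+1$. ∎

### 4.3. Lowering the exponent to $n+1$

**Proposition 8.** *For every $s$ there are $X$ and $c:[X]^{n+1}\to2$ with $\operatorname{rk}_{\operatorname{Hom}(c)}(X)>s$.*

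*Proof.* Suppose, to the contrary, that some $b$ satisfies
$$\operatorname{rk}_{\operatorname{Hom}(c)}(X)\le b\quad\text{for all }X\text{ and all }c:[X]^{n+1}\to2.\tag{$*$}$$
We first show that Painter can then play many games at once.

Given a set $X$ and goals $(\mathcal G_x)_{x\in X}$, let $\mathcal D_X$ consist of those $Y$ such that every gap $[y,y')$ of $Y$ contains some $x\in X$ with
$$Y\cap[y',\infty)\in\mathcal G_x.$$
This class is a goal. Indeed, suppose $Z\in\mathcal D_X$ and $Z\preceq Y$. A gap $[y,y')$ of $Y$ contains a gap $[z,z')$ of $Z$. Since $Z\cap[z',\infty)\preceq Y\cap[y',\infty)$, a witness $x$ for the smaller gap also works for the larger one.

**Claim 1.** *If $\operatorname{rk}_{\mathcal G_x}(X\cap(x,\infty))\le s$ for every $x\in X$, then $\operatorname{rk}_{\mathcal D_X}(X)\le s(b+2)$.*

Induct on $s$, for all $X$ and all families of goals. If $s=0$, then $X\in\mathcal D_X$, as witnessed by the left endpoint of each gap.

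Suppose the given ranks are at most $s+1$. For each $x\in X$, choose a colouring $f_x$ of $[X\cap(x,\infty)]^{\le n}$ all of whose homogeneous sets have $\mathcal G_x$-rank at most $s$. For $a\subseteq X$ with $2\le|a|\le n+1$, put
$$g(a)=f_{\min a}(a\setminus\{\min a\}).$$
Painter first plays $g$ on sets of size at most $n$, reaching some $X'\subseteq X$. By $(*)$ applied to $g{\restriction}[X']^{n+1}$, at most $b$ further rounds force a set $Y$ for which there is $H\subseteq X'$ such that $H\preceq Y$ and $g$ is constant on $[H]^{n+1}$.

Now $g$ is constant on $[H]^j$ for each $2\le j\le n+1$. So, for every $x\in H$, the set $H\cap(x,\infty)$ is $f_x$-homogeneous and has $\mathcal G_x$-rank at most $s$. The induction hypothesis for $H$ and the inclusion $\mathcal D_H\subseteq\mathcal D_X$ give
$$\operatorname{rk}_{\mathcal D_X}(H)\le s(b+2).$$
By Lemma 6, Painter can finish from $Y$ in $s(b+2)+1$ rounds. The total is at most $1+b+s(b+2)+1=(s+1)(b+2)$. This proves Claim 1.

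**Claim 2.** *For every $q\ge1$ there is $s_q$ such that $\operatorname{rk}_{\operatorname{Box}(c)}(X)\le s_q$ for all $X$ and all $c:[X]^q\to2$.*

For $q=1$, Painter plays $c$, so $s_1=1$ works.

Let $c:[X]^{q+1}\to2$. For $x\in X$, define $c_x$ on $[X\cap(x,\infty)]^q$ by $c_x(a)=c(\{x\}\cup a)$. Apply Claim 1 with $\mathcal G_x=\operatorname{Box}(c_x)$. Within $s_q(b+2)$ rounds, Painter forces a set $Y\in\mathcal D_X$.

For each gap $[y,y')$ of $Y$, choose $x_y\in X\cap[y,y')$ and $i_y<2$ such that
$$Y\cap[y',\infty)\in\operatorname{Box}_{i_y}(c_{x_y}).$$
Painter colours $y$ by $i_y$, and colours the largest element of $Y$ arbitrarily. Let $Z$ be homogeneous, of colour $i$.

Take gaps $G_0<\dots<G_q$ of $Z$. Let $y$ be the left endpoint of $G_0$, and let $y'$ be its successor in $Y$. Then $x_y\in G_0$, and each of $G_1,\dots,G_q$ contains a gap of $Y\cap[y',\infty)$. So there are $x_j\in G_j\cap X$ with $c(x_y,x_1,\dots,x_q)=i$. Hence $Z\in\operatorname{Box}_i(c)$, and $s_{q+1}=s_q(b+2)+1$ works. This proves Claim 2.

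Claim 2 for $q=2n+1$ contradicts Lemma 7. ∎

## 5. Proof of Theorem 1

Fix $n\ge2$ and a countable nonstandard $M\models\mathsf{PA}$.

For $c:[X]^{n+1}\to2$ and $Y\subseteq X$, the number $\operatorname{rk}_{\operatorname{Hom}(c)}(Y)$ is computed by a finite search. It is a primitive recursive function of $X,c,Y$, and $\mathsf{PA}$ proves its defining recursion, its monotonicity, and the bound by $|Y|$.

This rank is invariant under order isomorphisms of $X$. We may therefore take the sets in Proposition 8 to be *sparse*, meaning that $2^x<x'$ whenever $x<x'$ belong to $X$. By overspill, $M$ contains a sparse $M$-finite set $X$ and a colouring $c:[X]^{n+1}\to2$ such that $\operatorname{rk}_{\operatorname{Hom}(c)}(X)$ is nonstandard.

We use this rank in the manner of a Kirby–Paris indicator. Call an $M$-finite $Y\subseteq X$ *large* if $\operatorname{rk}_{\operatorname{Hom}(c)}(Y)$ is nonstandard. Every large set $Y$ has nonstandard size and has the following properties.

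**(i)** *Every $M$-finite colouring $[Y]^{\le n}\to2$ has a large homogeneous set.*

If $Y$ has rank $s$, the recursion gives a homogeneous subset of rank at least $s-1$.

**(ii)** *There is a large $Z\subseteq Y$ with $\min Z>\min Y$.*

Apply (i) to the colouring that distinguishes $\min Y$ from all other points.

**(iii)** *If $H\subseteq X$ is $M$-finite and $c$-homogeneous, there is a large $Z\subseteq Y$ with $|H\cap[\min Z,\max Z]|\le1$.*

Give a pair $y<y'$ colour $1$ if $|H\cap[y,y']|\ge2$, and colour $0$ otherwise. By (i) there is a large homogeneous $Z$. Its colour cannot be $1$, since then $H\preceq Z$ and $Z$ would have rank $0$. So the pair $\{\min Z,\max Z\}$ has colour $0$.

Since $M$ is countable, (i)–(iii) let us construct large sets
$$X=Y_0\supseteq Y_1\supseteq Y_2\supseteq\cdots$$
with strictly increasing minima such that:

- for every $M$-finite $f:[X]^n\to2$, some $Y_j$ is $f$-homogeneous;
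- for every $M$-finite $c$-homogeneous $H\subseteq X$, some interval $[\min Y_j,\max Y_j]$ contains at most one element of $H$.

Put
$$I=\{x\in M:x\le\min Y_j\text{ for some }j\in\omega\}.$$
Then $I$ is a cut, each $Y_j\cap I$ is unbounded in $I$, and each $\max Y_j$ lies above $I$. Sparseness makes $I$ closed under exponentiation. By (F1), $(I,\operatorname{Cod}(M/I))\models\mathsf{WKL}_0^*$.

Any colouring $[I]^n\to2$ in $\operatorname{Cod}(M/I)$ agrees on $[X\cap I]^n$ with an $M$-finite colouring of $[X]^n$. Some $Y_j\cap I$ is therefore an unbounded coded homogeneous set for it. Thus $\mathsf{RT}^n_2$ holds.

Suppose that $\mathsf{RT}^{n+1}_2$ also holds. By (F2), there is a $c$-homogeneous $H_0\subseteq X\cap I$ that belongs to $\operatorname{Cod}(M/I)$ and is unbounded in $I$. Write $H_0=H_1\cap I$, where $H_1\subseteq X$ is $M$-finite. In $M$, let $H$ be the longest $c$-homogeneous initial segment of $H_1$. Then $H\supseteq H_0$.

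For some $j$, the interval $[\min Y_j,\max Y_j]$ contains at most one element of $H$. But this interval includes a final segment of $I$, contradicting the unboundedness of $H_0$. ∎

## 6. Proof of Theorem 2

Take $M$ and $I$ from Theorem 1. We make $I$ definable in a longer cut, by a standard construction also used in [3, 11].

In $M$, define a function $g$ as follows. If $\ell=1$, let $g(x)=2^x$. If $\ell>1$, let $g(x)$ be the least $w\ge2^x$ such that every true $\Sigma_{\ell-1}$ sentence with code at most $x$ has a witness at most $w$ for its initial existential quantifier. Fix $a\in M\setminus I$, and put
$$K=\{x\in M:x\le g^{(i)}(a)\text{ for some }i\in I\},$$
where the superscript denotes iteration.

The cut $K$ is proper and closed under $g$. It is thus closed under exponentiation and, by the Tarski–Vaught test, is $\Sigma_{\ell-1}$-elementary in $M$. A proper $\Sigma_{\ell-1}$-elementary cut of a model of $\mathsf{PA}$ satisfies $\mathrm B\Sigma_\ell$ [9, Chapter 10]. So $K\models\mathrm B\Sigma_\ell+\exp$.

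The graph of $g$ is defined from $\Sigma_{\ell-1}$ formulas by Boolean operations and bounded quantification. It is therefore absolute between $K$ and $M$, and is $\Delta_\ell$ in $K$. Consequently,
$$I=\{i\in K:K\models\text{“}g^{(i)}(a)\text{ exists”}\}$$
is a proper $\Sigma_\ell$-definable cut of $K$. Also $\operatorname{Cod}(K/I)=\operatorname{Cod}(M/I)$, since $2^a\in K$.

Let $\mathcal X$ be the family of $\Delta_\ell$-definable subsets of $K$. By (F5), $(K,\mathcal X)\models\mathsf{RCA}_0^*$, and $I$ is $\Sigma^0_1$-definable in this structure. By (F3),
$$(K,\mathcal X)\models\mathsf{RT}^n_2+\neg\mathsf{RT}^{n+1}_2.$$
This proves (1), and shows that $K\models\mathrm R^n+\mathrm B\Sigma_\ell$.

Since $K\models\mathrm I\Sigma_{\ell-1}+\neg\mathrm I\Sigma_\ell$, it falsifies the sentence $\psi_{n+1,\ell}\in\mathrm R^{n+1}$ of (F4). This proves (2). Taking $\ell=1$ proves (3). ∎

The case $\ell=2$ has a consequence over the usual base theory. The model $K$ with its $\Delta_1$-definable sets then satisfies $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$. Hence Ramsey's theorem for $\Delta^0_2$ colourings with $\Delta^0_2$ solutions forms a strict hierarchy in the exponent over $\mathsf{RCA}_0+\mathrm B\Sigma^0_2$.

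## 7. Proof of Theorem 3

Let $Z\in2^\omega$ be the characteristic function of the halting set. By cone avoidance for $\mathsf{RT}^2_2$ [16] and for weak König's lemma [8], there is a countable $\mathcal S$ such that
$$(\omega,\mathcal S)\models\mathsf{WKL}_0+\mathsf{RT}^2_2,\qquad Z\notin\mathcal S.$$
By Scott's theorem [15], there is a nonstandard $M\models\mathsf{PA}$ with $\operatorname{Cod}(M/\omega)=\mathcal S$. Fix a nonstandard $d\in M$.

**A tree of intervals.** In $M$, define
$$F_0(x)=2^x,\qquad F_{j+1}(x)=F_j^{(2x+4)}(x).$$
Form a tree of height $d$ with root $[d,F_d(d))$. A node at depth $d-j-1$ has the form $[x,F_{j+1}(x))$, and is partitioned into its $2x+4$ children
$$[F_j^{(t)}(x),F_j^{(t+1)}(x))\qquad(t<2x+4).$$
Label child $t$ by $t\bmod2$, and group the children into $x+2$ consecutive pairs.

For $y$ in the root interval, let $h(y)\in2^d$ be the sequence of labels along the branch containing $y$. The function $h$ is primitive recursive in $y$ and $d$. To compute it, one need only tabulate the functions $F_j$, for $j\le d$, with arguments and values truncated at $y+1$.

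Fix a universal $\Sigma_1$ formula $\exists w\,\theta(e,w)$ for $\mathrm I\Delta_0+\exp$, with $\theta$ bounded. Let $w(e)$ be its least witness in $M$, if one exists.

Working in $M$, select nodes $J_\sigma$ for binary strings $\sigma$ of length at most $d$. Let $J_\varnothing$ be the root. Given $J_\sigma$ with $|\sigma|<d$ and minimum $x$, let $J_{\sigma0},J_{\sigma1}$ be the first pair of its children, other than the initial pair, that contains no $w(e)$ with $e<x$. Such a pair exists because there are $x+1$ candidates and at most $x$ witnesses. The node $J_\sigma$ has label sequence $\sigma$, and selected nodes of equal depth are ordered lexicographically.

Put $x_i=\min J_{Z\restriction i}$ for $i\in\omega$, and let $I$ be the cut generated by the $x_i$. Since $x_{i+1}\ge2^{x_i}$, this proper cut is closed under exponentiation. Each $J_{Z\restriction i}$ contains all elements of $I$ from $x_i$ onwards. By (F1), $(I,\operatorname{Cod}(M/I))\models\mathsf{WKL}_0^*$.

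**$\mathrm I\Sigma_1$ holds.** If $e<x_i$ has a witness in $I$, then $w(e)\in I\setminus J_{Z\restriction(i+1)}$, so $w(e)<x_{i+1}$. Thus every bounded part of a $\Sigma_1$-definable subset of $I$ is $\Delta_0$-definable with parameters. Since $I\models\mathrm I\Delta_0$, it follows that $I\models\mathrm I\Sigma_1$.

**$\mathrm B\Sigma_2$ fails.** As $I\models\mathrm I\Sigma_1$, the restriction of $h$ to $I\setminus[0,d)$ is $\Delta_1$-definable in $I$. Its range is bounded in $I$. If $\mathrm B\Sigma_2$ held, some string $\tau\in2^d$ would be its value on an unbounded subset of $I$.

For each standard $i$, all sufficiently large $y\in I$ satisfy $h(y){\restriction}i=Z{\restriction}i$. Hence $\tau$ would code $Z$, contradicting $Z\notin\mathcal S$.

**$\mathsf{RT}^2_2$ holds.** Let $Z_t$ be the usual computable approximation to the halting set from below. In $M$, define for $t\le d$
$$a_t=\max_{u\le t}\,\min J_{Z_u\restriction u}.$$
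For standard $u$, the string $Z_u{\restriction}u$ is lexicographically at most $Z{\restriction}u$. So $a_t\le x_t$ for standard $t$. Conversely, for each standard $i$, the string $Z_t{\restriction}t$ extends $Z{\restriction}i$ for all sufficiently large standard $t$, and then $a_t\ge x_i$.

Thus $(a_t)_{t\in\omega}$ is cofinal in $I$. Since the sequence is nondecreasing, $a_t\in I$ holds exactly when $t$ is standard. The part of its graph lying in $I$ is coded, so $\omega$ is a proper $\Sigma^0_1$-definable cut of $(I,\operatorname{Cod}(M/I))$.

Finally, $\operatorname{Cod}(I/\omega)=\mathcal S$. By (F3), $(I,\operatorname{Cod}(M/I))\models\mathsf{RT}^2_2$. ∎
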